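\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Fr}{\mathsf{Fr}}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\CMT}{\mathbf{CMT}}
\newcommand{\bfu}{\mathbf{U}}
\newcommand{\cMet}{\mathbf{cMet}_1}
\newcommand{\PER}{\mathrm{PER}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\tp}{\mathrm{tp}}

\title{A single topos for all of continuous logic}
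\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Figueroa and van den Berg embedded the hyperdoctrine of continuous logic, restricted to the metric spaces in a Grothendieck universe, into a Grothendieck topos. We show in ZFC that the entire hyperdoctrine embeds into one coherent topos, whose site has the least possible cardinality for a coherent site, $2^{\aleph_0}$. The embedding sends the unit interval to the Dedekind interval. We characterise its image, and show that the first-order logic of the topos is, up to a negative translation, that of saturated metric structures. The embedding theorem fails for complete uniform spaces. For the category of partial equivalence relations used in the original proof it is independent of ZFC, relative to a strongly compact cardinal.
\end{abstract}

\maketitle

\section{Introduction}

Continuous first-order logic \cite{BU10,BBHU08} is a logic for structures built on bounded complete metric spaces, with truth values in $[0,1]$. It has received several categorical treatments, among them \cite{AH16} and \cite{Cho19}. The one that concerns us is due to Figueroa and van den Berg \cite{FB22}, who organised its semantics into a hyperdoctrine $\CMT$. Their main theorem says that, once a Grothendieck universe is fixed, the part $\CMT^t$ of $\CMT$ that lives in this universe embeds into the subobject hyperdoctrine of a Grothendieck topos. The topos depends on the universe, and the theorem says nothing about spaces outside it. They go on to ask for a description of the subobject classifier of their topos, whether it validates continuity principles, whether the image of $[0,1]$ is the Dedekind interval, and how its logic relates to saturated models. We know of no later strengthening of their theorem.

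The first aim of this paper is to remove the size restriction. For every cardinal $\kappa$ of uncountable cofinality we define a coherent topos $\E_\kappa$ and embed the \emph{whole} of $\CMT$ into it (Theorem \ref{main}). One may take $\kappa=\aleph_1$, so no universe is needed. For inaccessible $\kappa$ one gets the topos of \cite{FB22}. Our second aim is to recover continuous logic from the topos. We show that predicates are exactly the morphisms into the Dedekind interval (Theorem \ref{dedekind}), that internally all functions between the embedded spaces are uniformly continuous (Theorem \ref{brouwer}), and that these spaces can be recognised by means of the extreme value theorem (Theorem \ref{image}). We also compute the first-order theory of a metric structure in the topos, implication included (Theorem \ref{saturated}). With Corollary \ref{omega}, this answers the four questions above.

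Finally, we ask how far the embedding theorem can be pushed. No coherent site with fewer than $2^{\aleph_0}$ morphisms will do (Theorem \ref{size}), and metric spaces cannot be replaced by uniform spaces (Proposition \ref{uniform}). The proof in \cite{FB22} embeds a category of partial equivalence relations that contains the metric spaces. We show that for this larger category the size restriction can be removed if there is a strongly compact cardinal, and cannot be removed if $V=L$ (Theorem \ref{independence}). So the embedding of Theorem \ref{main} cannot be obtained in ZFC by that route.

Our tools have a history. The category of filters goes back to \cite{KR70,Bla77}, and $\E_\kappa$ is the countably based variant of Moerdijk's topos for nonstandard arithmetic \cite{Moe95}. The real numbers in Moerdijk's topos were studied by Palmgren \cite{Pal01}, its double negation sheaves by Awodey and Eliasson \cite{AE04}, and the link between filter constructions and saturation by Butz \cite{But04}. The idea of embedding a large category of spaces by testing it on sequences is that of Johnstone's topological topos \cite{Joh79}. The descent property in Lemma \ref{sheaf} is essentially contained in recent work of Saadia and Tarantino \cite[Proposition 2.1.10]{ST26}; we include its short proof.

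\section*{Notation}

\begin{itemize}
\item We write $I$ for the real unit interval. Infima and suprema of subsets of $I$ are computed in $I$, so $\inf\emptyset=1$ and $\sup\emptyset=0$.
\item By $\cMet$ we denote the category of complete metric spaces of diameter at most $1$ and uniformly continuous maps. Products carry the maximum metric, and a bare set carries the discrete metric.
\item The \emph{density} of a metric space is the least cardinality of a dense subset. A set is \emph{$\kappa$-small} if its cardinality is less than $\kappa$.
\item In a topos, $\Sub(A)$ is the lattice of subobjects of $A$, and $\exists_f\dashv f^*\dashv\forall_f$ are the usual operations. We write $\Vdash$ for Kripke--Joyal forcing \cite[Chapter VI]{MM92}.
\item We work in ZFC. Statements about all functors on a large category are to be read as schemes.
\end{itemize}

\section{Metric spaces and hyperdoctrines}

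This section collects what we need from \cite{FB22}, together with some standard terminology.

\begin{defi}
For functions $\alpha,\beta:X\to I$ we write $\alpha\sq\beta$ if
\[ \forall\eps>0\ \exists\delta>0\ \forall x\in X\ (\alpha(x)\le\delta\Rightarrow\beta(x)\le\eps), \]
and $\alpha\simeq\beta$ if in addition $\beta\sq\alpha$. For $X$ in $\cMet$, we let $\CMT(X)$ be the set of uniformly continuous maps $X\to I$, preordered by $\sq$. The restriction of $\CMT$ to discrete spaces is called $\bfu$.
\end{defi}

We will often use the \emph{sequence criterion}: $\alpha\sq\beta$ if and only if $\alpha(x_n)\to0$ implies $\beta(x_n)\to0$ for all sequences $(x_n)$ in $X$. In $\CMT$, substitution is precomposition, and $\top,\bot,\wedge,\vee,\exists,\forall,=$ are given by $0,1,\max,\min,\inf,\sup,d$ respectively.

\begin{defi}
An \emph{embedding} of $\CMT$ into the subobject hyperdoctrine of a topos $\mathcal G$ is a pair $(F,\eta)$ of the following kind. The functor $F:\cMet\to\mathcal G$ is full and faithful and preserves finite products. The maps $\eta_X:\CMT(X)\to\Sub(FX)$ are natural in $X$, preserve and reflect the order, and preserve finite meets, finite joins, equality, and both quantifiers along projections.
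\end{defi}

\begin{defi}
The objects of $\PER(\bfu)$ are the pairs $(X,R)$ where $X$ is a set and $R\in\bfu(X\times X)$ is symmetric and transitive in the logic of $\bfu$. A morphism $(X,R)\to(Y,R')$ is an isomorphism class of \emph{functional relations}: predicates $\rho\in\bfu(X\times Y)$ which, in the logic of $\bfu$, are strict, extensional, single-valued and total with respect to $R$ and $R'$.
\end{defi}

It is shown in \cite{FB22} that $\PER(\bfu)$ is a coherent category. Its finite limits, images and unions are given by the usual coherent formulas. A space $(X,d)$ is an object of $\PER(\bfu)$, and a predicate on it determines a subobject. The embedding of \cite{FB22} is this assignment, restricted to a universe and followed by the Yoneda embedding into sheaves for the coherent topology.

\begin{defi}
An object $A$ of a Grothendieck topos is \emph{compact} if every family of subobjects with union $A$ has a finite subfamily with union $A$. It is \emph{coherent} if it is compact and $B\times_AC$ is compact for all morphisms $B\to A\leftarrow C$ with $B$ and $C$ compact.
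\end{defi}

\section{A site of filters}

In this section we define the toposes $\E_\kappa$ and attach a sheaf to every complete metric space. From now on $\kappa$ is a cardinal of uncountable cofinality.

\subsection{The site}

\begin{defi}
A \emph{stage} $S$ is a $\kappa$-small set $|S|$ with a filter that has a countable base. The members of the filter are the \emph{tails} of $S$. We allow $\emptyset$ to be a tail, in which case $S$ is \emph{improper}. A morphism $T\to S$ is a function from a tail of $T$ to $|S|$ under which preimages of tails are tails; two such functions are identified if they agree on a tail. This defines an essentially small category $\F_\kappa$.
\end{defi}

A $\kappa$-small set $D$ is regarded as a stage whose only tail is $D$. We write $\Fr$ for $\N$ with the cofinite filter. For a bounded real function $r$ on a tail of $S$ we put
\[ \limsup\nolimits_S r=\inf\{c\in\mathbb R : \{r\le c\}\text{ is a tail}\},\qquad \liminf\nolimits_Sr=-\limsup\nolimits_S(-r), \]
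and we say that $r\to0$ on $S$ if $\limsup_S|r|\le0$.

The category $\F_\kappa$ has finite limits. Products carry the product filter, and a pullback is the set-theoretic pullback with the trace of the product filter.

\begin{defi}
A finite family $(f_i:T_i\to S)$ is a \emph{cover} if $\bigcup_if_i(A_i)$ is a tail of $S$ whenever each $A_i$ is a tail of $T_i$. We write $\E_\kappa$ for the topos of sheaves on $\F_\kappa$ for these covers.
\end{defi}

Covers are clearly closed under composition. They are also stable under pullback along any $g:T\to S$, because for tails $B$ of $T$ and $A_i$ of $T_i$ the images of the sets $B\times_SA_i$ have union $B\cap g^{-1}(\bigcup_if_i(A_i))$. So $\E_\kappa$ is a coherent topos. The following facts are immediate from the definition.
\begin{enumerate}[label=(C\arabic*)]
\item The empty family covers $S$ if and only if $S$ is improper.
\item A subset of $|S|$ and its complement, with the trace filters, cover $S$.
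\item The projection $S\times\Fr\to S$ is a cover.
\item If $(f_i:T_i\to S)$ is a cover, then $\limsup_Sr=\max_i\limsup_{T_i}(r\circ f_i)$.
\end{enumerate}
The disjoint union of finitely many stages is a stage, whose tails are the unions of tails of the summands. It is covered by the summands, and every sheaf sends it to a product.

\subsection{From metric spaces to sheaves}

\begin{defi}
Let $X$ be an object of $\cMet$, of any cardinality. We let $\wh X(S)$ be the set of functions from a tail of $S$ to $X$, where $x$ and $x'$ are identified if $d(x,x')\to0$ on $S$. For $\alpha\in\CMT(X)$ we put
\[ Z(\alpha)(S)=\{x\in\wh X(S) : \alpha\circ x\to0\text{ on }S\}. \]
For $f:X\to Y$ in $\cMet$, the map $\wh f:\wh X\to\wh Y$ is composition with $f$.
\end{defi}

Both $Z(\alpha)$ and $\wh f$ are well defined by uniform continuity.

\begin{lemm}\label{sheaf}
The presheaves $\wh X$ and $Z(\alpha)$ are sheaves.
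\end{lemm}

\begin{proof}
By (C4), $\wh X$ is separated and membership of $Z(\alpha)$ is a local condition. It remains to glue a matching family $x_i\in\wh X(T_i)$ for a cover $(f_i:T_i\to S)$. Let $T$ be the disjoint union of the $T_i$, and let $f$ and $x$ be the induced functions on a tail of $T$. The matching condition gives tails $B_0\supseteq B_1\supseteq\cdots$ of $T$ such that $d(x(t),x(t'))\le2^{-n}$ whenever $t,t'\in B_n$ and $f(t)=f(t')$.

For $s$ in the tail $f(B_0)$, let $C_n(s)$ be the closure of $x(B_n\cap f^{-1}(s))$. These sets decrease and have diameter at most $2^{-n}$. Since $X$ is complete, those which are nonempty have a common point $z(s)$. Then $d(z\circ f,x)\le2^{-n}$ on $B_n$, so $z$ is an amalgamation.
\end{proof}

Let $S$ be a stage with base $|S|=A_0\supseteq A_1\supseteq\cdots$, and put $\sigma(s)=\inf\{2^{-n}:s\in A_n\}$. The presheaf represented by $S$ is $Z(\sigma)\subseteq\wh{|S|}$. It is therefore a sheaf, and we identify it with $S$. In particular $D=\wh D$ for a $\kappa$-small set $D$. Since covers are finite and stages are closed under finite sums, the compact objects of $\E_\kappa$ are precisely the quotients of stages.

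\begin{lemm}\label{compact}
Let $X$ be an object of $\cMet$.
\begin{enumerate}
\item If $D\subseteq X$ is dense and is given the discrete metric, then $\wh D\to\wh X$ is epic.
\item Every compact subobject of $\wh X$ has the form $Z(\alpha)$.
\item If $X$ has density less than $\kappa$, then every $Z(\alpha)$ is compact and $\wh X$ is coherent.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Given $x\in\wh X(S)$, choose $a(s,n)\in D$ within $2^{-n}$ of $x(s)$. Then $a=x$ in $\wh X(S\times\Fr)$, and (C3) applies.

For the other parts, note that the pullback of $x:S\to\wh X$ and $z:T\to\wh X$ is a stage $P(x,z)$. Its underlying set is $|S|\times|T|$, and its filter is generated by the product filter and the sets $\{(s,t):d(x(s),z(t))\le\eps\}$.

(2) A compact subobject is the image of some $x:S\to\wh X$. Take a decreasing base $(A_n)_{n\ge1}$ of $S$ inside the domain of $x$, and define the Lipschitz function
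\[ \alpha(v)=\sum_{n\ge1}2^{-n}d(v,x(A_n)). \]
Then $\alpha\circ x\le2^{-n}$ on $A_n$, so $x\in Z(\alpha)(S)$. Conversely, let $z\in Z(\alpha)(T)$. All the sets $\{t:d(z(t),x(A_n))<\eps\}$ are then tails of $T$, which means that $P(x,z)\to T$ is a cover. So $z$ lies in the image of $x$.

(3) Let $D$ be dense and $\kappa$-small. By (1), $Z(\alpha)$ is a quotient of the stage $Z(\alpha|_D)$. In particular $\wh X$ is compact. The pullback of two morphisms from compact objects to $\wh X$ is a quotient of some $P(x,z)$, hence compact.
\end{proof}

\section{A topos for all complete metric spaces}

We now prove the embedding theorem, and then compare it with that of \cite{FB22}.

\subsection{Embedding $\CMT$}

\begin{prop}\label{ff}
The functor $X\mapsto\wh X$ from $\cMet$ to $\E_\kappa$ is full and faithful and preserves finite products.
\end{prop}

\begin{proof}
Preservation of products is clear, and so is faithfulness, since $\wh X(1)=X$. Let $\theta:\wh X\to\wh Y$ be a morphism and let $f:X\to Y$ be its component at $1$. If $A$ is a $\kappa$-small set, then $\wh X(A)=X^A$, and naturality along the points $1\to A$ gives $\theta_A(x)=f\circ x$. An arbitrary $x\in\wh X(S)$ is defined on some tail $A$, so it is the restriction of an element of $\wh X(A)$ along the morphism $S\to A$ given by the identity of $A$. Hence $\theta_S(x)=f\circ x$ for every $S$. At $S=\Fr$ this shows that $d(x_n,x_n')\to0$ implies $d(f(x_n),f(x_n'))\to0$. So $f$ is uniformly continuous and $\theta=\wh f$.
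\end{proof}

\begin{lemm}\label{witness}
Let $\alpha\in\CMT(X\times Y)$ with $Y$ nonempty, and let $\beta\in\CMT(X)$ be either $\inf_y\alpha$ or $\sup_y\alpha$. For every $x\in\wh X(S)$ there is a $y\in\wh Y(S\times\Fr)$ such that $\wh\alpha(x,y)=\wh\beta(x)$ in $\wh I(S\times\Fr)$.
\end{lemm}

\begin{proof}
Choose $y(s,n)$ with $|\alpha(x(s),y(s,n))-\beta(x(s))|\le2^{-n}$.
\end{proof}

\begin{theo}\label{main}
For every cardinal $\kappa$ of uncountable cofinality, $X\mapsto\wh X$ and $\alpha\mapsto Z(\alpha)$ define an embedding of the entire hyperdoctrine $\CMT$ into the subobject hyperdoctrine of $\E_\kappa$. In particular, $\CMT$ embeds into the topos of sheaves on a coherent site with $2^{\aleph_0}$ morphisms.
\end{theo}

\begin{proof}
In view of Proposition \ref{ff} only the predicates remain. It is immediate that $Z$ is natural and monotone and preserves finite meets, and that $Z(d)$ is the diagonal. If $Z(\alpha)\le Z(\beta)$, then evaluating at $\Fr$ and using the sequence criterion gives $\alpha\sq\beta$.

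The sheaf $Z(1)$ has elements only at improper stages, so it is the least subobject by (C1). Suppose that $x\in Z(\min(\alpha,\beta))(S)$. Then $x$ belongs to $Z(\alpha)$ on the set $\{\alpha\circ x\le\beta\circ x\}$ and to $Z(\beta)$ on its complement. By (C2), $Z$ preserves binary joins.

Let $\pi:\wh X\times\wh Y\to\wh X$ be the projection and $\alpha\in\CMT(X\times Y)$. Monotonicity and adjointness give
\[ \exists_\pi Z(\alpha)\le Z(\inf\nolimits_y\alpha)\qquad\text{and}\qquad Z(\sup\nolimits_y\alpha)\le\forall_\pi Z(\alpha). \]
If $Y$ is empty these are equalities, since the infimum is $1$ and the supremum is $0$. Otherwise we use Lemma \ref{witness}. If $x\in Z(\inf_y\alpha)(S)$, the lemma provides a $y$ on the cover $S\times\Fr$ with $(x,y)\in Z(\alpha)$, so $x\in\exists_\pi Z(\alpha)$. If $x\in(\forall_\pi Z(\alpha))(S)$, let $y$ be the element provided for the supremum. Then $(x,y)\in Z(\alpha)$, so $x$ belongs to $Z(\sup_y\alpha)$ on $S\times\Fr$, and hence on $S$.

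For the last claim take $\kappa=\aleph_1$, and use only stages whose underlying set is a subset of $\N$.
\end{proof}

\begin{coro}\label{omega}
If $X$ has density less than $\kappa$, then $\Sub(\wh X)$ is the lattice of ideals of $\CMT(X)$. The subobject classifier of $\E_\kappa$ sends a stage $S=Z(\sigma)$ to the set of ideals of $\{\alpha\in\bfu(|S|):\alpha\sq\sigma\}$.
\end{coro}

\begin{proof}
Every subobject is the directed union of its compact subobjects, and a compact subobject of a directed union lies in one of its members. Now apply Lemma \ref{compact} and Theorem \ref{main}.
\end{proof}

\subsection{Comparison with partial equivalence relations}

Let $(X,R)$ be an object of $\PER(\bfu)$. By Theorem \ref{main}, $Z(R)$ is a partial equivalence relation on $\wh X$. Let $H(X,R)$ be the resulting quotient of its domain $Z(R(x,x))$. Morphisms $H(X,R)\to H(Y,R')$ correspond to functional relations $\Phi\subseteq\wh X\times\wh Y$ in the topos. Since $Z$ preserves coherent logic and reflects the order, we obtain a faithful coherent functor
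\[ H:\PER(\bfu)\to\E_\kappa, \]
and a morphism lies in the image of $H$ if and only if its relation $\Phi$ has the form $Z(\rho)$.

\begin{lemm}\label{local}
Let $\Phi$ be the relation of a morphism $\theta:H(X,R)\to H(Y,R')$. For each $\kappa$-small $E\subseteq X\times Y$ there is a $\rho_E\in\bfu(E)$ with $\Phi\cap\wh E=Z(\rho_E)$.
\end{lemm}

\begin{proof}
Let $S$ be the stage $\wh E\cap(Z(R(x,x))\times Z(R'(y,y)))$, with projections $x$ and $y$. Then $\Phi\cap\wh E$ is the subobject of $S$ on which $\theta[x]=[y]$. There are a cover $f:T\to S$ and a $b\in\wh Y(T)$ with $\theta[x\circ f]=[b]$. The pullback of $\Phi\cap\wh E$ to $T$ is the stage obtained by adding the sets $\{t:R'(b(t),y(f(t)))\le\eps\}$ to the filter of $T$. So $\Phi\cap\wh E$ is compact, and Lemma \ref{compact}(2) applies.
\end{proof}

\begin{prop}\label{comparison}
Let $\mathcal P_\kappa$ be the full subcategory of $\PER(\bfu)$ on the objects with $\kappa$-small underlying set. Then $H$ is full and faithful on $\mathcal P_\kappa$, and identifies $\E_\kappa$ with the topos of sheaves on $\mathcal P_\kappa$ for the coherent topology. For inaccessible $\kappa$, this is the topos of \cite{FB22} for the universe $V_\kappa$, and the embedding of Theorem \ref{main} extends the one constructed there.
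\end{prop}

\begin{proof}
Fullness is Lemma \ref{local} with $E=X\times Y$. The stage $Z(\sigma)$ is the image under $H$ of the partial equivalence relation $\sigma(s)\wedge s=s'$, so $H(\mathcal P_\kappa)$ generates $\E_\kappa$. A Grothendieck topos is the topos of sheaves on any small full generating subcategory, with the epimorphic families as covers \cite[Appendix, Section 4]{MM92}. The objects of $H(\mathcal P_\kappa)$ are compact, and $H$ is coherent and reflects isomorphisms on $\mathcal P_\kappa$. So this topology is the coherent one. Finally, Lemma \ref{compact}(1) with $D=X$ shows that $H(X,d)\cong\wh X$, and that the subobject determined by $\alpha$ is sent to $Z(\alpha)$.
\end{proof}

\section{Continuous logic inside the topos}

Our next goal is to describe the predicates and the spaces of $\CMT$ in terms of $\E_\kappa$ alone.

\subsection{The unit interval}

A \emph{Dedekind real} $r$ consists of an inhabited open lower set $\{p:p<r\}$ and an inhabited open upper set $\{q:r<q\}$ of rationals. These are required to be disjoint and \emph{located}: $p<q$ implies $p<r$ or $r<q$. One writes $r\le r'$ if there is no rational $q$ with $r'<q<r$. Let $\I$ be the object of Dedekind reals $r$ in $\E_\kappa$ with $0\le r\le1$. Recall that the rationals of $\E_\kappa$ form the constant sheaf on $\Q$. The following theorem should be compared with the study of the reals in Moerdijk's topos in \cite{Pal01}.

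\begin{theo}\label{dedekind}
There is an isomorphism $j:\wh I\to\I$ which fixes the rationals and satisfies, for $x,x'\in\wh I(S)$ and $q\in\Q$,
\begin{equation}\label{order}
S\Vdash j(x)\le j(x')+q\quad\Longleftrightarrow\quad\limsup\nolimits_S(x-x')\le q.
\end{equation}
Consequently, $\alpha\mapsto j\circ\wh\alpha$ is a bijection from $\CMT(X)$ to the set of morphisms $\wh X\to\I$.
\end{theo}

\begin{proof}
For $x\in\wh I(S)$ and $f:T\to S$, declare that
\[ T\Vdash p<j(x)\iff p<\liminf\nolimits_T(x\circ f),\qquad T\Vdash j(x)<q\iff\limsup\nolimits_T(x\circ f)<q. \]
These conditions are stable under restriction, and local by (C4). They define inhabited open lower and upper sets, which are disjoint by (C1). For locatedness apply (C2) to the set $\{x\ge(p+q)/2\}$. This defines $j$, and $j$ fixes the rationals.

The left-hand side of \eqref{order} fails exactly when there are a proper stage $T$, a morphism $f:T\to S$ and a rational $p$ with
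\[ \limsup\nolimits_T(x'\circ f)+q<p<\liminf\nolimits_T(x\circ f). \]
This implies $\limsup_S(x-x')>q$. Conversely, suppose that $\limsup_S(x-x')>q$. Using a countable base of $S$ and the Bolzano--Weierstrass theorem, we find a morphism $\Fr\to S$ along which $x$ and $x'$ converge to numbers $a$ and $a'$ with $a-a'>q$. So we may take $T=\Fr$. This proves \eqref{order}, and the case $q=0$ shows that $j$ is monic.

Now let $r\in\I(S)$, and let $\eps>0$ be rational. By locatedness there are a cover $(f_i:T_i\to S)$ and rationals $q_i\in I$ with $T_i\Vdash|r-q_i|\le\eps$. If $|q_i-q_k|>2\eps$, then $T_i\times_ST_k$ forces a contradiction and is therefore improper. So we can choose tails $A_i$ of $T_i$ such that $f_i(A_i)\cap f_k(A_k)=\emptyset$ for all such pairs. Define $x:|S|\to I$ by letting $x(s)=q_k$ for some $k$ with $s\in f_k(A_k)$, and $x(s)=0$ if there is no such $k$. Then $|x\circ f_i-q_i|\le2\eps$ on $A_i$. By \eqref{order} and locality, $S\Vdash|j(x)-r|\le3\eps$.

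We thus obtain functions $x_n:|S|\to I$ with $S\Vdash|j(x_n)-r|\le2^{-n}$. By \eqref{order}, $|x_{n+1}-x_n|\le2^{1-n}$ on a tail. Successively redefining $x_{n+1}$ to be $x_n$ outside a tail, we may assume that this holds everywhere. Then the $x_n$ converge to a function $x$ with $|x-x_n|\le2^{2-n}$. Hence $S\Vdash|j(x)-r|\le5\cdot2^{-n}$ for all $n$, and $j(x)=r$.

The last statement follows from Proposition \ref{ff}.
\end{proof}

From now on we identify $\wh I$ with $\I$.

\begin{coro}\label{connectives}
Let $\alpha$ be a predicate of $\CMT$. In the internal logic of $\E_\kappa$:
\begin{enumerate}
\item $Z(\alpha)=\{x:\wh\alpha(x)=0\}$.
\item If $u:I^n\to I$ is continuous, then $\wh u:\I^n\to\I$ is the unique uniformly continuous function that agrees with $u$ on rational arguments.
\item If $y$ ranges over a nonempty space, then $\wh{\inf_y\alpha}(x)$ is the least value of $\wh\alpha(x,-)$, and $\wh{\sup_y\alpha}(x)$ is the greatest.
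\end{enumerate}
\end{coro}

\begin{proof}
Part (1) is the definition of $Z$. In (2), uniform continuity follows from \eqref{order}, and uniqueness from the density of the rationals. In (3), the values are bounds by \eqref{order} and are attained by Lemma \ref{witness}.
\end{proof}

\begin{rema}
It is pointed out in \cite{FB22} that connectives such as $x\mapsto1-x$ do not respect $\simeq$, and so do not act on subobjects. Corollary \ref{connectives} shows that the topos interprets them all the same. Every formula of continuous logic has its intended value when it is read as an expression of the internal real analysis of $\E_\kappa$. In particular, $\wh d$ is an internal metric on $\wh X$.
\end{rema}

\subsection{Continuity and extreme values}

An internal function from $\wh X$ to $\wh Y$ at stage $S$ is a morphism $f:S\times\wh X\to\wh Y$. If $D\subseteq X$ is $\kappa$-small, the restriction of $f$ to the stage $S\times D$ is given by a function $g:A\times D\to Y$, where $A$ is a tail of $S$. By naturality,
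\begin{equation}\label{rep}
f(t,x)=g(t(-),x(-))\quad\text{in }\wh Y(T)
\end{equation}
for every $t:T\to S$ and every function $x$ from a tail of $T$ to $D$. We say that $g$ \emph{represents $f$ on $D$}.

\begin{theo}\label{brouwer}
For all $X$ and $Y$ in $\cMet$, it is valid in $\E_\kappa$ that every function $\wh X\to\wh Y$ is uniformly continuous. In particular, Brouwer's theorem for functions $\I\to\I$ is valid.
\end{theo}

\begin{proof}
Fix $f:S\times\wh X\to\wh Y$ and a rational $\eps>0$. Suppose that for no $n\ge1$ does $S$ force that $\wh d(x,x')\le1/n$ implies $\wh d(fx,fx')\le\eps$. By \eqref{order} there are $t_n:T_n\to S$ and $x_n,x_n'\in\wh X(T_n)$ with
\[ \limsup\nolimits_{T_n}d(x_n,x_n')\le1/n\quad\text{and}\quad\limsup\nolimits_{T_n}d(f(t_n,x_n),f(t_n,x_n'))>\eps. \]
The set $D$ of all values of the $x_n$ and $x_n'$ is $\kappa$-small, because $\kappa$ has uncountable cofinality. Let $g:A\times D\to Y$ represent $f$ on $D$, and let $(A_n)$ be a decreasing base of $S$ inside $A$. Evaluating $t_n,x_n,x_n'$ at a suitable point of $T_n$ gives $s_n\in A_n$ and $a_n,a_n'\in D$ with
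\[ d(a_n,a_n')\le2/n\quad\text{and}\quad d(g(s_n,a_n),g(s_n,a_n'))>\eps. \]
The sequence $s$ is a morphism $\Fr\to S$, and $a=a'$ in $\wh X(\Fr)$. But $f(s,a)\ne f(s,a')$ by \eqref{rep}, a contradiction.
\end{proof}

\begin{defi}
An object $A$ of $\E_\kappa$ has the \emph{minimum property} if the sentence $\forall f\in\I^A\ \exists a\in A\ \forall b\in A\ f(a)\le f(b)$ is valid.
\end{defi}

\begin{prop}\label{evt}
Let $X$ be a nonempty object of $\cMet$. If $X$ has density less than $\kappa$, then $\wh X$ has the minimum property. If $\kappa$ is a strong limit, for instance $\beth_{\omega_1}$, no assumption on the density is needed.
\end{prop}

\begin{proof}
Fix $f:S\times\wh X\to\I$. For a nonempty $\kappa$-small $D\subseteq X$, let $g$ represent $f$ on $D$, and define $m_D\in\I(S)$ by $m_D(s)=\inf_{a\in D}g(s,a)$. By \eqref{order} and \eqref{rep}, $S$ forces $m_D$ to be a lower bound for $f$ on the image of $\wh D$. Choose $a_D(s,n)\in D$ with $g(s,a_D(s,n))\le m_D(s)+2^{-n}$. Then $S\times\Fr\Vdash f(a_D)=m_D$. If $D$ can be taken dense, we are done by Lemma \ref{compact}(1).

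Suppose that $\kappa$ is a strong limit. For each element of $\I(S)$ of the form $m_D$, select one corresponding $a_D$, and let $E$ be the set of all values of the selected functions. Then $E$ has cardinality at most $2^{\nu}<\kappa$, where $\nu$ is the cardinality of $|S|\times\N$ plus $\aleph_0$. By construction $S\times\Fr$, and hence $S$, forces $m_E\le m_D$ for all $D$. The images of the $\wh D$ cover $\wh X$, so $f$ attains its minimum at $a_E$.
\end{proof}

\subsection{The image of the embedding}

We can now say which objects come from metric spaces. The iteration in the following proof is the one used to characterise distance predicates in \cite[Section 9]{BBHU08}.

\begin{theo}\label{image}
Let $A$ be an object of $\E_\kappa$.
\begin{enumerate}
\item $A\cong\wh X$ for a nonempty $X$ of density less than $\kappa$ if and only if $A$ is coherent and has the minimum property.
\item $A\cong\wh X$ for a nonempty $X$ if and only if $A$ admits an internal metric $A\times A\to\I$ and is the union of a directed family of subobjects as in (1), such that every $\kappa$-small set of global elements of $A$ is contained in a member of the family.
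\end{enumerate}
\end{theo}

\begin{proof}
(1) Necessity is Lemma \ref{compact}(3) and Proposition \ref{evt}. For sufficiency, choose an epimorphism $S\to A$ and put $D=|S|$. Its kernel pair is compact, so it equals $Z(R)$ for some $R\in\bfu(D\times D)$. The union of $Z(R)$ and the diagonal is an equivalence relation $Z(R')$ on $\wh D$. By Theorem \ref{main}, $R'$ is reflexive, symmetric and transitive in $\bfu$. This says that the sets $\{R'\le\eps\}$ form a base of a uniformity on $D$. A uniformity with a countable base is induced by a pseudometric \cite[Chapter 6]{Kel55}, so there is a pseudometric $d\le1$ with $d\simeq R'$. Let $Y$ be the completion of $(D,d)$. The kernel pair of $\wh D\to\wh Y$ is $Z(R')$, whose restriction to $S$ is $Z(R)$. We may therefore identify $A$ with the image of $S$ in $\wh Y$.

By the minimum property, $y\mapsto\min_{a\in A}\wh d(y,a)$ is a morphism $\wh Y\to\I$. It equals $\wh\beta$ for some $\beta\in\CMT(Y)$, and $Z(\beta)=A$ because the minimum is attained. Let $y\in Y$. There are a proper stage $T$ and an $a\in A(T)$ with $\wh d(y,a)=\beta(y)$. Evaluating $a$ at a point of a suitable tail shows that for every $\eps>0$ there is a $y'\in Y$ with
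\[ d(y,y')\le\beta(y)+\eps\quad\text{and}\quad\beta(y')\le\eps. \]
Iterating this with $\eps,\eps/2,\eps/4,\ldots$ gives a Cauchy sequence whose limit lies in $X:=\beta^{-1}(0)$, at distance at most $\beta(y)+4\eps$ from $y$. Since $A$ is inhabited, $Y$ is nonempty. So $X$ is nonempty and $d(-,X)\le\beta$. We also have $d(-,X)\sq\beta$, by uniform continuity of $\beta$. Hence $A=Z(d(-,X))$.

The latter is the subobject $\wh X$ of $\wh Y$. Indeed, if $d(z,X)\to0$ on a stage, we may choose $x(t)\in X$ with $d(z(t),x(t))\le2d(z(t),X)$, and then $x=z$ in $\wh Y$. Finally, $X$ is a closed subspace of $Y$, so it is complete and has density less than $\kappa$.

(2) For necessity, take the metric $\wh d$ and the family of nonempty closed subspaces of density less than $\kappa$. For sufficiency, let $(A_i)$ be the family, and let $X$ and $X_i$ be the sets of global elements of $A$ and $A_i$. The internal metric induces a metric $d$ on $X$. By (1), $A_i\cong\wh{X_i}$ for some complete metric $d_i$ on $X_i$. By Theorem \ref{dedekind}, the restriction of $d$ to $X_i$ is a predicate for $d_i$, and its zero set in $A_i\times A_i$ is the diagonal. So $d\simeq d_i$ on $X_i$. Every sequence in $X$ lies in some $X_i$, and therefore $(X,d)$ is complete. By Proposition \ref{ff}, the inclusions between the $A_i$ are induced by those between the $X_i$. Every $\kappa$-small subset of $X$ lies in some $X_i$, so $\wh X=\bigcup_i\wh{X_i}\cong A$.
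\end{proof}

\begin{rema}
In particular, $\CMT^t$ can be reconstructed from the topos of \cite{FB22}. Its base consists of the initial object and the coherent objects with the minimum property, and its predicates are their compact subobjects.
\end{rema}

\section{Implication and saturated models}

Unlike $\CMT$, the topos has an implication. In this section we determine what it means for a metric structure. We refer to \cite{BBHU08} for types and saturation.

Let $L$ be a countable continuous signature, one-sorted for ease of notation, and let $M$ be an $L$-structure. By a \emph{first-order formula} we mean a formula built from the conditions $\varphi(\bar x)=0$, for $\varphi$ a continuous $L$-formula, using $\bot,\wedge,\vee,\to,\exists,\forall$. Such a formula $\theta$ has a classical meaning in every $L$-structure. It also has an interpretation $\theta^{\wh M}\subseteq\wh M^n$ in $\E_\kappa$, in which $\varphi=0$ stands for $Z(\varphi^M)$. As $\theta$ mentions only finitely many symbols, countability of $L$ is no restriction.

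Let $\T_n$ be the space of $n$-types of the complete theory of $M$, with the logic topology. It is compact and metrisable, and we fix a compatible metric bounded by $1$. Continuous formulas define continuous functions on $\T_n$, and the sets $\{\varphi<1\}$ with $\varphi(p)=0$ form a neighbourhood base at $p$. The map $\tp:M^n\to\T_n$ is uniformly continuous because each $\varphi^M$ is. We write $\pi:\T_{n+1}\to\T_n$ for the restriction map.

\begin{lemm}\label{sat}
The canonical morphism $\wh M^{n+1}\to\wh M^n\times_{\wh\T_n}\wh\T_{n+1}$ is epic.
\end{lemm}

\begin{proof}
By Theorem \ref{main} it suffices to show that
\[ d(\tp(a),\pi p)\sq\inf\nolimits_bd(\tp(a,b),p) \]
in $\CMT(M^n\times\T_{n+1})$. If this fails, there are $\eps>0$ and sequences $(a_k)$ and $(p_k)$ such that $d(\tp(a_k),\pi p_k)\to0$, while $d(\tp(a_k,b),p_k)>\eps$ for all $k$ and $b$. We may assume that $p_k$ converges to some $p$. Choose $\varphi$ with $\varphi(p)=0$ such that $\{\varphi<1\}$ lies within $\eps/2$ of $p$. The formula $\inf_y\varphi$ vanishes at $\pi p$, and $\tp(a_k)\to\pi p$. So for all large $k$ there is a $b$ with $\varphi^M(a_k,b)<1$. Then $d(\tp(a_k,b),p_k)\le\eps$ for large $k$, a contradiction.
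\end{proof}

\begin{defi}
For closed sets $K\subseteq\T_n$ and first-order formulas $\theta(x_1,\ldots,x_n)$, we define $K\Vdash\theta$ by recursion:
\begin{enumerate}
\item $K\Vdash\varphi=0$ if $\varphi$ vanishes on $K$, and $K\Vdash\bot$ if $K=\emptyset$.
\item $K\Vdash\theta\wedge\theta'$ if $K$ forces both formulas.
\item $K\Vdash\theta\vee\theta'$ if $K$ is the union of a closed set forcing $\theta$ and one forcing $\theta'$.
\item $K\Vdash\theta\to\theta'$ if every closed subset of $K$ that forces $\theta$ forces $\theta'$.
\item $K\Vdash\exists y\,\theta$ if $K=\pi(K')$ for some closed $K'\subseteq\T_{n+1}$ forcing $\theta$.
\item $K\Vdash\forall y\,\theta$ if $\pi^{-1}(K)\Vdash\theta$.
\end{enumerate}
\end{defi}

\begin{theo}\label{saturated}
Let $\theta$ be a first-order sentence.
\begin{enumerate}
\item $\theta$ is valid in $\wh M$ if and only if $\T_0\Vdash\theta$. Hence $M$ and $M'$ are elementarily equivalent in continuous logic if and only if $\wh M$ and $\wh{M'}$ validate the same first-order sentences.
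\item Let $N$ be an $\omega$-saturated model of the theory of $M$. If $\theta$ contains neither $\vee$ nor $\exists$, then $\theta$ is valid in $\wh M$ if and only if it is true in $N$. Hence an arbitrary $\theta$ is true in $N$ if and only if its G\"odel--Gentzen translation is valid in $\wh M$.
\end{enumerate}
\end{theo}

\begin{proof}
(1) For formulas $\theta$ in $n$ variables, define $[\theta]\subseteq\wh\T_n$ recursively. Use $Z(\varphi)$ for the condition $\varphi=0$, the Heyting operations for the connectives, and $\exists_\pi$ and $\forall_\pi$ for the quantifiers. Then $\theta^{\wh M}=\tp^*[\theta]$, by induction. For the connectives this holds because pullback preserves the Heyting operations. For the quantifiers it follows from the Beck--Chevalley condition and Lemma \ref{sat}, since $\exists_ee^*$ and $\forall_ee^*$ are the identity when $e$ is epic.

On a compact space, the sequence criterion shows that $\alpha\sq\beta$ if and only if $\alpha^{-1}(0)\subseteq\beta^{-1}(0)$. So by Lemma \ref{compact}, $K\mapsto\wh K=Z(d(-,K))$ is an isomorphism from the lattice of closed subsets of $\T_n$ to the lattice of compact subobjects of $\wh\T_n$. It commutes with preimages under $\pi$. As images of compact objects are compact, it commutes with images as well, by adjointness.

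We claim that $K\Vdash\theta$ if and only if $\wh K\le[\theta]$. The atomic case and the cases of $\bot$, $\wedge$ and $\forall$ are immediate. The case of $\to$ holds because every subobject is the directed union of the $\wh{K'}$ that it contains. For the same reason, and because $\wh K$ is compact, $\wh K\le[\theta]\vee[\theta']$ means that $K\subseteq K_1\cup K_2$ for some $\wh{K_1}\le[\theta]$ and $\wh{K_2}\le[\theta']$. Likewise, $\wh K\le\exists_\pi[\theta]$ means that $K\subseteq\pi(K')$ for some $\wh{K'}\le[\theta]$. Intersecting with $K$ and with $\pi^{-1}(K)$, respectively, gives the remaining two clauses.

Since $\T_0$ is a point, the first assertion follows. For the second, note that forcing depends only on the continuous theory of $M$, and that this theory is determined by the atomic sentences valid in $\wh M$.

(2) For $\theta$ without $\vee$ and $\exists$, define a subset $|\theta|\subseteq\T_n$ recursively. Use $\varphi^{-1}(0)$ for $\varphi=0$, the Boolean operations for the connectives, and $|\forall y\,\theta|=\{p:\pi^{-1}(p)\subseteq|\theta|\}$. By saturation, every type in $\pi^{-1}(\tp(c))$, for $c\in N^n$, has the form $\tp(c,b)$ with $b\in N$. So $\theta(c)$ is true in $N$ if and only if $\tp(c)\in|\theta|$. On the other hand, an induction shows that $K\Vdash\theta$ if and only if $K\subseteq|\theta|$; for implication one uses that points are closed. Now apply (1).
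\end{proof}

For sentences $\forall\bar x\,(\varphi=0\to\psi=0)$, part (2) gives back the equivalence in \cite[Proposition 7.14]{BBHU08} which suggested the ordering $\sq$ in \cite{FB22}.

\section{The limits of the embedding theorem}

We end by examining whether Theorem \ref{main} remains true with a smaller site, or with a larger category in place of $\cMet$. The negative results apply to arbitrary embeddings.

\subsection{The size of the site}

A set $B\subseteq\N$ \emph{splits} a set $A$ if $A\cap B$ and $A\setminus B$ are both infinite. The \emph{reaping number} $\mathfrak r$ is the least cardinality of a family of infinite subsets of $\N$ that are not all split by a single set. It is uncountable, and equals $2^{\aleph_0}$ under Martin's axiom \cite{Bla10}.

\begin{theo}\label{size}
Suppose that $\CMT$ embeds into the subobject hyperdoctrine of $\mathrm{Sh}(\mathcal C,J)$. Then $\mathcal C$ has at least $\mathfrak r$ morphisms. If every covering sieve contains a finite covering family, then $\mathcal C$ has at least $2^{\aleph_0}$ morphisms.
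\end{theo}

\begin{proof}
Let $(F,\eta)$ be the embedding. For $B\subseteq\N$ put $[B]=\eta(d(-,B))$. This is a lattice homomorphism from the powerset of $\N$ to $\Sub(F\N)$, so each $[B]$ is complemented. Since $\eta$ preserves equality, $[\{n\}]$ is the global element $F(n)$. In the same way, $F2$ is the disjoint union of $F(0)$ and $F(1)$. Let $W=\bigcup_n[\{n\}]$.

We claim that $W$ is not complemented. If it were, there would be a morphism $F\N\to F2$ with value $0$ on $W$ and $1$ on $\neg W$. It has the form $F(f)$, and $f(n)=0$ for all $n$. So it is constant, and $\neg W=0$. However, the predicate $\alpha(n)=2^{-n}$ is not isomorphic to $\bot$, while its meet with each $d(-,\{n\})$ is. Hence $0\ne\eta(\alpha)\le\neg W$, a contradiction.

Write $\ell c$ for the sheaf associated to the representable on $c$. For $x:\ell c\to F\N$ let $N(x)=\{n:x^*[\{n\}]\ne0\}$. If $N(x)$ is finite, then $x^*W=x^*[N(x)]$ is complemented, so $x$ factors through $W\vee\neg W$. By the claim, the $x$ with $N(x)$ finite do not cover $F\N$.

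Suppose that $\mathcal C$ has fewer than $\mathfrak r$ morphisms, and let $x:\ell c\to F\N$. Some $B$ splits all the infinite sets of the form $N(x\circ\ell f)$ with $f:c'\to c$. The $f$ for which $x\circ\ell f$ factors through $[B]$ or $[\N\setminus B]$ cover $c$. For these, $N(x\circ\ell f)$ is not split by $B$, so it is finite. This contradicts the previous paragraph.

Finally, suppose that the covers are generated by finite families, and take $x:\ell c\to F\N$ with $N(x)$ infinite. The $x^*[B]$ for $B\subseteq N(x)$ are $2^{\aleph_0}$ distinct complemented subobjects of the compact object $\ell c$. Each of them is compact, hence the union of the images of finitely many morphisms of $\mathcal C$. So there are at least $2^{\aleph_0}$ morphisms.
\end{proof}

\subsection{Larger categories of spaces}

\begin{lemm}\label{chains}
Let $\mathcal G$ be a Grothendieck topos. For all sufficiently large regular cardinals $\lambda$, the union of any increasing $\lambda$-chain of complemented subobjects in $\mathcal G$ is complemented.
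\end{lemm}

\begin{proof}
Fix a set of generators, and let $\lambda$ exceed the number of subobjects of each of them. Let $W\subseteq A$ be the union of such a chain. The pullback of the chain along a morphism $x$ from a generator to $A$ is eventually constant. So $x^*W$ is complemented, and $x$ factors through $W\vee\neg W$.
\end{proof}

\begin{prop}\label{uniform}
No full and faithful functor from compact Hausdorff spaces to a Grothendieck topos preserves the terminal object and finite coproducts. The same therefore holds for complete Hausdorff uniform spaces.
\end{prop}

\begin{proof}
Let $F$ be such a functor, take $\lambda$ as in Lemma \ref{chains}, and consider the ordinal space $[0,\lambda]$. The $F[0,\xi]$ for $\xi<\lambda$ form a chain of complemented subobjects of $F[0,\lambda]$, all disjoint from the point $\lambda$. Their union is complemented, so it determines a morphism $F[0,\lambda]\to1+1=F2$. By fullness and faithfulness, some continuous map $[0,\lambda]\to2$ is $0$ below $\lambda$ and $1$ at $\lambda$. This is absurd.
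\end{proof}

For $\PER(\bfu)$ the answer depends on set theory. We use three known facts.
\begin{itemize}
\item If $\kappa$ is strongly compact, then for every set $P$ there is a countably complete ultrafilter on the set of $\kappa$-small subsets of $P$ which contains $\{E':E\subseteq E'\}$ for each $\kappa$-small $E\subseteq P$ \cite[Section 22]{Kan03}.
\item If $V=L$, the square principle $\square(\lambda)$ holds for every successor cardinal $\lambda\ge\aleph_2$ \cite{Jen72}.
\item If $\lambda$ is regular and uncountable and $\square(\lambda)$ holds, there is a tree $\Theta$ of height $\lambda$ with no cofinal branch and with an \emph{$\omega$-ascent path} \cite[Theorem 1.1]{LL18}. This is a family of functions $b_\xi$ from $\N$ to the $\xi$-th level of $\Theta$, for $\xi<\lambda$, such that whenever $\xi<\xi'$ we have $b_\xi(m)<b_{\xi'}(m)$ for all but finitely many $m$.
\end{itemize}

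\begin{theo}\label{independence}
\leavevmode
\begin{enumerate}
\item If $\kappa$ is strongly compact, then the coherent functor $H:\PER(\bfu)\to\E_\kappa$ is full and faithful.
\item If $\square(\lambda)$ holds for arbitrarily large regular $\lambda$, in particular if $V=L$, then there is no full and faithful coherent functor from $\PER(\bfu)$ to any Grothendieck topos.
\end{enumerate}
\end{theo}

\begin{proof}
(1) Let $\Phi$ and the $\rho_E$ be as in Lemma \ref{local}. We must show that $\Phi=Z(\rho)$ for some $\rho$. Take an ultrafilter as above for $P=X\times Y$, and let $\rho(z)$ be the limit of $\rho_{E'}(z)$ along it.

Fix $E$ and $\eps>0$. For each $E'\supseteq E$ we have $\rho_{E'}|_E\simeq\rho_E$, by Theorem \ref{main}. So there is an $n$ such that, for all $z\in E$,
\[ \rho_E(z)\le1/n\Rightarrow\rho_{E'}(z)\le\eps\qquad\text{and}\qquad\rho_{E'}(z)\le1/n\Rightarrow\rho_E(z)\le\eps. \]
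By countable completeness, one $n$ works for almost all $E'$. In the limit, $\rho_E(z)\le1/n$ implies $\rho(z)\le\eps$, and $\rho(z)<1/n$ implies $\rho_E(z)\le\eps$. Thus $\rho|_E\simeq\rho_E$, that is, $Z(\rho)\cap\wh E=\Phi\cap\wh E$. The $\wh E$ cover $\wh P$, so $Z(\rho)=\Phi$.

(2) We regard sets, with discrete equality, and the stage $\Fr$ as objects of $\PER(\bfu)$. Proposition \ref{comparison}, applied with $\kappa$ large enough, describes the morphisms between them. The morphisms between two sets are the functions. The morphisms $\Fr\times D\to Y$, for sets $D$ and $Y\ne\emptyset$, are the functions $\N\times D\to Y$, two of which are identified if they agree on some $[n,\infty)\times D$.

Suppose that $F$ is a functor as in the statement. Choose an uncountable $\lambda$ as in Lemma \ref{chains} for which $\square(\lambda)$ holds. Regard ordinals as sets. The $F\xi$ for $\xi<\lambda$ form a chain of complemented subobjects of $F\lambda$, so their union is the fibre over $0$ of a morphism $F\lambda\to F2$. This morphism comes from a function $\lambda\to2$ that vanishes at every element, so the union is all of $F\lambda$. It follows that
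\[ F(\Fr\times\lambda)=\bigcup_{\xi<\lambda}F(\Fr\times\xi). \]

Take $\Theta$ and $(b_\xi)$ as above. Define $t_\xi:\N\times\xi\to\Theta$ by letting $t_\xi(m,\zeta)$ be the predecessor of $b_\xi(m)$ on level $\zeta$. The ascent path condition implies that the morphisms $t_\xi:\Fr\times\xi\to\Theta$ are compatible. The $F(t_\xi)$ therefore glue to a morphism $F(\Fr\times\lambda)\to F\Theta$, which by fullness comes from a function $t:\N\times\lambda\to\Theta$. By faithfulness, $t$ agrees with $t_\xi$ on $[n_\xi,\infty)\times\xi$ for some $n_\xi$. Since $\lambda$ is regular and uncountable, there is an $n$ with $n_\xi=n$ for unboundedly many $\xi$. Then $\{t(n,\zeta):\zeta<\lambda\}$ is a cofinal branch of $\Theta$, a contradiction.
\end{proof}

\section{Questions and directions for future research}

We have seen that one small site suffices for all of continuous logic, and that the spaces, the predicates and the theory of saturated models can be read off from its topos. Three points remain unsettled.

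Theorem \ref{size} is sharp for coherent sites, and under Martin's axiom for all sites. In ZFC we only know that the least size of an arbitrary site admitting an embedding of $\CMT$ lies between $\mathfrak r$ and $2^{\aleph_0}$. Is it one of the known cardinal characteristics of the continuum?

Theorem \ref{image} combines an internal condition, the minimum property, with an external one, coherence. We do not know whether the objects $\wh X$ can be singled out by a sentence of the internal logic alone.

Finally, there is a gap between the two hypotheses of Theorem \ref{independence}. It would be interesting to find a combinatorial principle that is equivalent to the existence of a full coherent embedding of $\PER(\bfu)$ into a Grothendieck topos.

\end{document}
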